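\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ASC}{$\mathtt{ASC}$\xspace}
\newcommand{\bigOh}{\mathcal{O}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\one}{\mathbf{1}}
\def\sse{\subseteq}

\title{Adaptive Submodular Cover with Full and Limited Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{adaptive submodular cover} (\ASC), items with random, correlated outcomes are selected one at a time until a utility function reaches a target $Q$. The objective is the expected cost. Golovin and Krause (2011) claimed that the greedy policy has approximation ratio $1+\ln(Q/\eta)$, where $\eta$ is the least possible shortfall from the target. The claim turned out to be false, and the best known bound in terms of $Q/\eta$ has been $4(1+\ln(Q/\eta))$. We prove that the ratio is at most
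\[ e+\ln(Q/\eta). \]
Neither the additive term $e$ nor the coefficient of the logarithm can be lowered, for the greedy policy or (unless $\mathrm{P}=\mathrm{NP}$) for any polynomial-time algorithm. We also find the trade-off between solution quality and the number $k$ of adaptive rounds. When all parameters are at most $N$, the loss from using $k$ rounds is $N^{\Theta(1/\sqrt{k})}$, up to factors of $k$ and $\log N$. In the independent and scenario-based models, the corresponding exponent is $1/k$.
\end{abstract}

\section{Introduction}

We study the \emph{adaptive submodular cover} (\ASC) problem of Golovin and Krause \cite{GK11}. A decision maker selects items in sequence, pays for each one, and sees its random outcome. The process ends when the observations have reached a target utility. Outcomes may be correlated, but the expected benefit of an item never grows as more is observed. Two applications illustrate the model.

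In diagnosis, the items are tests, and their outcomes depend on an unknown disease. Testing continues until all diseases consistent with the results call for the same treatment \cite{GKR10}. In viral marketing, the items are people in a social network. Offering a product to one person starts a random cascade of adoptions, which the marketer observes before making the next offer, and the campaign continues until the network is covered \cite{GK11}.

The standard algorithm in these applications is the \emph{greedy policy}, which always selects an item with the best ratio of expected benefit to cost. Its performance guarantee has an unusual history. The bound $1+\ln(Q/\eta)$ was stated in \cite{GK11}, and \cite{NS17} found an error in the proof. The bound was later proved for independent outcomes \cite{HKP21} and refuted in general \cite{HN24}. The counterexample has $Q=\eta$ and ratio about $1.3$, while the best upper bound in terms of $Q/\eta$ that we know of is $4(1+\ln(Q/\eta))$ \cite{CN23}. This left open both the leading constant and the correct form of the Golovin--Krause theorem.

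A second question is how much adaptivity \ASC needs. The greedy policy waits for each outcome before choosing again, which is slow when a test or a cascade takes days. For informative path planning over $m$ explicit scenarios, Tan, Ghuge and Nagarajan \cite{TGN23} showed that $k$ rounds of adaptivity lose a factor of only about $m^{1/k}$. We build on their method to answer both questions. Our contributions are as follows.

\begin{enumerate}
\item We prove that the greedy policy is an $(e+\ln(Q/\eta))$-approximation for \ASC.
\item We show that both constants in this bound are optimal.
\item We give a $k$-round algorithm for \ASC, and a lower bound that matches its dependence on $k$ up to the constant in the exponent.
\end{enumerate}

\subsection{Definitions}\label{sec:defn}

An instance of \ASC has a set $V$ of $n$ items with costs $c_v>0$. We write $c(T)=\sum_{v\in T}c_v$, and $c_{\min},c_{\max}$ for the least and largest costs. Item $v$ has a random outcome $\Phi_v$ in a finite set, and the joint distribution of the outcomes is known. For $T\sse V$, let $\Phi(T)=\{(v,\Phi_v):v\in T\}$. A \emph{state} $\psi$ is a value that some $\Phi(T)$ takes with positive probability. Conditioning on $\psi$ means conditioning on the event $\psi\sse\Phi(V)$.

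The utility function $f$ maps states to $[0,Q]$. The \emph{residual} of a state is $r(\psi)=Q-f(\psi)$, and $\psi$ is \emph{covered} if $r(\psi)=0$. The expected benefit of item $v$ is
\[ \Delta(v\mid\psi)=\E\big[f(\psi\cup\{(v,\Phi_v)\})-f(\psi)\,\big|\,\psi\big], \]
which is zero if $v$ already appears in $\psi$. As in \cite{CN23}, we assume the following.
\begin{itemize}
\item \emph{Monotonicity:} $f(\psi)\le f(\psi')$ for all states $\psi\sse\psi'$.
\item \emph{Coverability:} $\Phi(V)$ is always covered.
\item \emph{Adaptive submodularity:} $\Delta(v\mid\psi)\ge\Delta(v\mid\psi')$ for all items $v$ and states $\psi\sse\psi'$.
\end{itemize}
The parameter $\eta>0$ is a lower bound on the residual of every uncovered state. If $f$ is integer valued, one can take $\eta=1$. We assume that the empty state is uncovered, so $\eta\le Q$.

The utility in \cite{GK11} may also depend on unobserved outcomes. That formulation reduces to ours by taking $f(\psi)$ to be the expected utility conditioned on $\psi$. Their strong adaptive monotonicity becomes monotonicity, and their self-certifying instances keep the same $\eta$.

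A \emph{policy} maps the current state to the next item or to a decision to stop. It is a solution if it always stops in a covered state. We take policies to be deterministic; all our bounds extend to randomized ones by conditioning on their random bits. We use $\OPT$ for an optimal solution and also for its expected cost. For $\rho\ge1$, a \emph{$\rho$-greedy} policy selects, in every uncovered state $\psi$, an item whose ratio $\Delta(v\mid\psi)/c_v$ is at least $1/\rho$ times the largest such ratio. It stops once the state is covered. The greedy policy is the case $\rho=1$.

Our notion of rounds is the one in \cite{GGN21,TGN23}.

\begin{definition}\label{def:rounds}
A {\bf $k$-round} solution has at most $k$ rounds. At the start of a round it fixes a list of unselected items, based on all earlier observations. It then selects these items in order, and may end the round at any point, depending on what it sees. It is a {\bf batch} solution if it always selects the whole list.
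\end{definition}

The \emph{$k$-round adaptivity gap} of a class of instances is the supremum, over the class, of the expected cost of the best $k$-round solution divided by $\OPT$. For $N\ge2$, an instance is \emph{$N$-bounded} if $n$, $Q/\eta$ and $c_{\max}/c_{\min}$ are all at most $N$.

\subsection{Results and Techniques}

Our main result is that the Golovin--Krause bound holds once $1$ is replaced by $e$.

\begin{theorem}\label{thm:main}
Every $\rho$-greedy policy for \ASC has expected cost at most $\rho\cdot\big(e+\ln(Q/\eta)\big)\cdot\OPT$.
\end{theorem}

We start from the idea at the center of the analysis in \cite{TGN23}, which goes back to \cite{INZ12,CN23}. Cutting off the optimal policy at a time limit gives a cheap way to make progress, unless the optimal policy has not finished by then. This relates the algorithm to the \emph{non-completion probabilities} of $\OPT$. Adding the resulting inequalities over all scales turns these probabilities into the expected cost of $\OPT$.

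Two changes remove the constant-factor loss in this argument. First, we index the algorithm by the \emph{price} it currently pays per unit of utility, where \cite{TGN23} uses elapsed time. At a fixed price we then follow $\OPT$ over a whole range of time limits. Second, we give each item selected by $\OPT$ an exponentially distributed duration whose mean is its cost. This leaves the expected cost unchanged, and it turns adaptive submodularity into two differential inequalities. One of them yields $1+\ln(Q/\eta)$, and the other yields the remaining $e-1$.

Next, we show that the constant $e$ is exact.

\begin{theorem}\label{thm:tight}
Fix $\epsilon>0$ and consider instances of \ASC with $Q=\eta=1$.
\begin{enumerate}
\item[(i)] On some such instance, the greedy policy has expected cost at least $(e-\epsilon)\cdot\OPT$.
\item[(ii)] It is NP-hard to approximate such instances within $e-\epsilon$, even when $\Delta$ is computable in polynomial time.
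\end{enumerate}
\end{theorem}

Set cover on $Q$ elements is a special case of \ASC with $\eta=1$. There the greedy ratio can be $(1-o(1))\ln Q$ \cite{Chv79}, and approximation within $(1-\epsilon)\ln Q$ is NP-hard \cite{DS14}. So a guarantee of the form $A+B\ln(Q/\eta)$ holds for the greedy policy if and only if $A\ge e$ and $B\ge1$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm achieves any other pair $(A,B)$.

The key lemma behind Theorem~\ref{thm:main} applies to any policy, so it also covers solutions with few rounds.

\begin{theorem}\label{thm:rounds}
Let $\Gamma=\frac{Q}{\eta}\cdot\frac{c(V)}{c_{\min}}$. For any $b>1$ and $\epsilon\in(0,1)$, there is a batch solution for \ASC with at most $1+(\log_b\Gamma)\,(2+\log_b(n/\epsilon))$ rounds and expected cost at most
\[ \frac{b^2}{1-\epsilon}\cdot\big(e+\ln(Q/\eta)\big)\cdot\OPT. \]
\end{theorem}

As in \cite{GGN21,TGN23}, each round is a non-adaptive greedy procedure that shrinks a set of possibilities by a prescribed factor. In those papers the set consists of the compatible scenarios. An \ASC instance may have exponentially many scenarios, so we shrink the set of \emph{items} that are still worth the current price. This has to be repeated at every price, which explains the product of two logarithms. The last result shows that the product is unavoidable.

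\begin{theorem}\label{thm:gap}
For every $k\ge1$, the $k$-round adaptivity gap of $N$-bounded \ASC instances is at most $N^{\bigOh(1/\sqrt k)}\cdot\bigOh(\log N)$ and at least $N^{\Omega(1/\sqrt k)}\cdot\Omega(1/k)$. The lower bound holds even with $Q=\eta=1$.
\end{theorem}

In particular, $\Theta\big((\log N/\log\log N)^2\big)$ rounds are necessary and sufficient for a polylogarithmic approximation.

\subsection{Related Work}

For deterministic submodular cover, the logarithmic guarantee of the greedy algorithm is due to \cite{Wol82}. For independent outcomes, \cite{INZ12} proved a ratio of $\bigOh(\log(Q/\eta))$, and \cite{HKP21} proved the tight ratio $1+\ln(Q/\eta)$.

For general \ASC, the revised version of \cite{GK11} proves a ratio of $(1+\ln(Q/\eta))^2$ under a stronger submodularity assumption. For unit costs, \cite{EKM21} bounds the greedy cost by $(\OPT+1)\ln(nQ/\eta)+1$. That proof stops the greedy policy when its benefit falls to a threshold, a device that we also use. The dependence on $n$ was removed in \cite{CN23}, at the cost of the factor $4$. That paper also bounds higher moments of the cost, which we do not consider.

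Limited adaptivity for stochastic cover was studied in \cite{AAK19,GGN21}. Up to logarithmic factors and polynomials in $k$, the $k$-round gap is $Q^{1/k}$ for independent outcomes and integer utility, and $m^{1/k}$ for $m$ explicit scenarios. The second bound was extended to paths in a metric in \cite{TGN23}. For \ASC with unit costs, \cite{EKM21} obtains an $\bigOh(\log(nQ/\eta))$-approximation in $\bigOh(\log n\cdot\log(nQ/\eta))$ rounds, also by discarding items whose benefit has dropped. With the same order of rounds, Theorem~\ref{thm:rounds} comes within any constant factor above $1$ of the bound in Theorem~\ref{thm:main}. Theorem~\ref{thm:gap} shows that, with polynomially bounded costs, a nearly quadratic dependence on $\log N$ is needed.

Our lower bounds adapt earlier constructions. The example for Theorem~\ref{thm:tight}(i) is a variant of the familiar rows-versus-columns example for greedy coverage. The reduction for Theorem~\ref{thm:tight}(ii) combines weighted copies of a hard coverage instance, as \cite{FLT04} did for min-sum set cover. The instance for Theorem~\ref{thm:gap} uses hidden groups of interchangeable items with geometrically varying sizes, as in the lower bound of \cite{EKM21} for maximization.

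\section{Greedy Algorithm for \ASC}\label{sec:greedy}

This section proves Theorem~\ref{thm:main}. We begin by defining prices.

\begin{definition}
Let $\lambda>0$. Item $v$ is {\bf $\lambda$-attractive} in state $\psi$ if $\Delta(v\mid\psi)>c_v/\lambda$. A state is {\bf $\lambda$-saturated} if it has no $\lambda$-attractive item. The {\bf price} of a state is $\price(\psi)=\min_v c_v/\Delta(v\mid\psi)$, where $c_v/0=\infty$.
\end{definition}

Thus $\psi$ is $\lambda$-saturated exactly when $\price(\psi)\ge\lambda$. By adaptive submodularity, an item that is not $\lambda$-attractive in $\psi$ is not $\lambda$-attractive in any state containing $\psi$.

For the analysis, we run $\OPT$ in continuous time. When it selects item $v$, it waits for an independent exponential time with mean $c_v$, and only then sees $\Phi_v$. The waiting times do not affect its decisions. Let $C$ be the time at which it stops, and let $o(s)=\pr(C>s)$ be its non-completion probability. Then
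\begin{equation}\label{eq:opt}
\int_0^\infty o(s)\,ds=\E[C]=\OPT.
\end{equation}
Define the non-increasing function
\begin{equation}\label{eq:h}
h(\lambda)=(e-1)\,\eta\cdot o(\eta\lambda)+\int_\eta^Q o(y\lambda)\,dy+Q\cdot o(Q\lambda).
\end{equation}
By \eqref{eq:opt}, we have $\int_0^\infty o(y\lambda)\,d\lambda=\OPT/y$ for every $y>0$. Hence
\begin{equation}\label{eq:int-h}
\int_0^\infty h(\lambda)\,d\lambda=\Big((e-1)+\ln\frac Q\eta+1\Big)\cdot\OPT=\Big(e+\ln\frac Q\eta\Big)\cdot\OPT.
\end{equation}
The key lemma says that $h(\lambda)$ bounds the utility that is still missing once the price reaches $\lambda$.

\begin{lemma}\label{lem:key}
Let $\Psi$ be the final state of any policy, not necessarily a solution. For every $\lambda>0$,
\[ \E\big[r(\Psi)\cdot\one[\Psi\text{ is $\lambda$-saturated}]\big]\le h(\lambda). \]
Moreover, every uncovered state has finite price.
\end{lemma}

We first derive the theorem from this lemma.

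\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uncovered states have finite price, so a $\rho$-greedy policy always selects an item with positive benefit. It therefore never repeats an item, and it reaches a covered state after some number $K\le n$ of steps. Let $\psi_0\sse\dots\sse\psi_K$ be its states and $v_1,\dots,v_K$ its items. The greedy rule gives
\[ c_{v_t}\le\rho\cdot\price(\psi_{t-1})\cdot\Delta(v_t\mid\psi_{t-1}). \]
Given the first $t-1$ steps, $\Delta(v_t\mid\psi_{t-1})$ is the expectation of $r(\psi_{t-1})-r(\psi_t)$. So the expected cost is at most
\[
\rho\cdot\E\Big[\sum_{t=1}^K\price(\psi_{t-1})\big(r(\psi_{t-1})-r(\psi_t)\big)\Big]
=\rho\int_0^\infty\E\Big[\sum_{t:\ \price(\psi_{t-1})\ge\lambda}\big(r(\psi_{t-1})-r(\psi_t)\big)\Big]\,d\lambda .
\]
Let $\Psi_\lambda$ be the first $\lambda$-saturated state of the run. It exists because covered states are saturated. Prices never decrease along the run, so the sum on the right telescopes to $r(\Psi_\lambda)$. Also, $\Psi_\lambda$ is the final state of a policy, namely the one that follows the greedy policy until saturation. Lemma~\ref{lem:key} gives $\E[r(\Psi_\lambda)]\le h(\lambda)$, and \eqref{eq:int-h} completes the proof.
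\end{proof}

\subsection{Proving Lemma~\ref{lem:key}}

Fix a $\lambda$-saturated state $\psi$. We condition on $\psi$ and run $\OPT$ from its beginning. It makes no use of $\psi$, and it waits for every item it selects, including those that appear in $\psi$. Let $\sigma_s$ be the set of observations that $\OPT$ has made by time $s$. We track two quantities:
\begin{itemize}
\item $R(s)=\E[r(\psi\cup\sigma_s)\mid\psi]$, the expected residual of the combined observations;
\item $a(s)=\pr(r(\psi\cup\sigma_s)>0\mid\psi)$, the probability that they do not yet cover $f$.
\end{itemize}
Write $o_\psi(s)=\pr(C>s\mid\psi)$. Once $\OPT$ stops, $\sigma_s$ is covered, and by monotonicity so is $\psi\cup\sigma_s$. Therefore
\begin{equation}\label{eq:basic}
R(0)=r(\psi),\qquad R(s)\le Q\cdot a(s),\qquad a(s)\le o_\psi(s).
\end{equation}

The waiting times are exponential, so $(\sigma_s)_{s\ge0}$ is a continuous-time Markov chain on finitely many states. Suppose that $\OPT$ selects item $v$ in state $\sigma$. Then the chain leaves $\sigma$ at rate $1/c_v$ and moves to $\sigma'=\sigma\cup\{(v,\Phi_v)\}$, where $\Phi_v$ is distributed conditionally on $\psi\cup\sigma$. States in which $\OPT$ stops are absorbing. For any function $g$ on states, the forward equation reads
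\begin{equation}\label{eq:forward}
-\frac{d}{ds}\E[g(\sigma_s)\mid\psi]=\E[Dg(\sigma_s)\mid\psi],\qquad\text{where}\quad
Dg(\sigma)=\frac1{c_v}\,\E[g(\sigma)-g(\sigma')\mid\psi\cup\sigma]
\end{equation}
and $Dg=0$ in absorbing states. We apply it to $g_1(\sigma)=r(\psi\cup\sigma)$ and $g_2(\sigma)=\one[g_1(\sigma)>0]$.

\paragraph{Bounding the decrease of $R$.}
The state $\psi\cup\sigma$ is $\lambda$-saturated because it contains $\psi$. So $Dg_1(\sigma)=\Delta(v\mid\psi\cup\sigma)/c_v\le1/\lambda$. If $\psi\cup\sigma$ is covered, then $Dg_1(\sigma)=0$. Thus $Dg_1\le g_2/\lambda$, and \eqref{eq:forward} gives
\begin{equation}\label{eq:ode-R}
-R'(s)\le a(s)/\lambda.
\end{equation}

\paragraph{Bounding the decrease of $a$.}
Neither $g_1$ nor $g_2$ can increase in a transition. If $g_2$ drops from $1$ to $0$, then $g_1$ drops by at least $\eta$. Hence $Dg_2\le Dg_1/\eta\le g_2/(\eta\lambda)$, and $-a'(s)\le a(s)/(\eta\lambda)$. This means that $a(s)\,e^{s/(\eta\lambda)}$ is non-decreasing. In particular, $a(s)\le a(\eta\lambda)\,e^{1-s/(\eta\lambda)}$ for $s\le\eta\lambda$. Integrating,
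\begin{equation}\label{eq:early}
\frac1\lambda\int_0^{\eta\lambda}a(s)\,ds\le(e-1)\,\eta\cdot a(\eta\lambda).
\end{equation}

\paragraph{Combining the bounds.}
Integrate \eqref{eq:ode-R} from $0$ to $Q\lambda$ and split the integral at $\eta\lambda$. Using \eqref{eq:basic} and \eqref{eq:early},
\begin{align}
r(\psi)&\le\frac1\lambda\int_0^{\eta\lambda}a(s)\,ds+\frac1\lambda\int_{\eta\lambda}^{Q\lambda}a(s)\,ds+R(Q\lambda)\notag\\
&\le(e-1)\,\eta\cdot o_\psi(\eta\lambda)+\int_\eta^Qo_\psi(y\lambda)\,dy+Q\cdot o_\psi(Q\lambda).\label{eq:cond}
\end{align}
Now consider any policy. For each of its possible final states $\psi$, the event $\Psi=\psi$ is the same as the event $\psi\sse\Phi(V)$. These events partition the probability space, so $\sum_\psi\pr(\Psi=\psi)\,o_\psi(s)=o(s)$. Multiplying \eqref{eq:cond} by $\pr(\Psi=\psi)$ and adding over the $\lambda$-saturated final states proves the first claim.

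A state with infinite price satisfies \eqref{eq:cond} for every $\lambda$. The right-hand side tends to $0$ as $\lambda\to\infty$, so such a state is covered. This proves the second claim. \qed

\section{Lower Bounds for Zero-One Utility}\label{sec:tight}

Here we prove Theorem~\ref{thm:tight}. Both parts use the following special case of \ASC.

\begin{definition}[Search instance]
There is a finite set of {\bf cells}, each with a positive weight. A cell of weight $w$ is {\bf hot} with probability $1-e^{-w}$, independently of the others. An ordinary item is a set of cells. Its outcome is ``success'' if it contains a hot cell, and ``failure'' otherwise. There is also one {\bf sure} item, which always succeeds. The utility is $1$ if some selected item has succeeded, and $0$ otherwise.
\end{definition}

Suppose that all selected items have failed. Then an ordinary item has benefit $1-e^{-w}$, where $w$ is the total weight of its cells that lie in no selected item. This can only decrease as more items fail. The sure item has benefit $1$ until some item succeeds, and after a success all benefits are zero. So a search instance is an \ASC instance with $Q=\eta=1$. A solution is just a list of items, followed until the first success.

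\subsection{A Bad Instance for the Greedy Policy}

\begin{proof}[Proof of Theorem~\ref{thm:tight}(i)]
Fix integers $2\le q<M$. For $q\le j\le M$ and $1\le i\le j+1$, create a cell $(i,j)$ of weight $\frac1{j(j+1)}$. The ordinary items are the \emph{rows} (cells with a given $j$) and the \emph{columns} (cells with a given $i$). They cost $1$ each, and the sure item costs $M+1$. Row $j$ has weight $1/j$, and column $i$ has weight $\frac1{\max\{q,i-1\}}-\frac1{M+1}$.

Suppose that rows $q,\dots,j-1$ have been selected and have failed. Row $j$ has benefit $1-e^{-1/j}>\frac1{j+1}$, so its ratio exceeds that of the sure item. Every later row has smaller weight, and every column has remaining weight at most $\frac1j-\frac1{M+1}$. So the greedy policy selects the rows in order. It reaches row $j$ with probability $\exp(-\sum_{l=q}^{j-1}1/l)\ge\frac{q-1}{j-1}$. Its expected cost is therefore at least $(q-1)\ln M-\bigOh_q(1)$.

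Now consider the solution that selects columns $1,\dots,M$ and then the sure item. For $q\le i\le M$, the first $i$ columns have total weight
\[ 1+\sum_{l=q}^{i-1}\frac1l-\frac i{M+1}\ \ge\ 1+\ln\frac iq-\frac iM . \]
They all fail with probability at most $\frac q{ei}\,e^{i/M}\le\frac q{ei}\big(1+\frac{2i}M\big)$. Hence
\[ \OPT\le q+\sum_{i=q}^{M-1}\frac q{ei}\Big(1+\frac{2i}M\Big)+(M+1)\cdot\frac qM=\frac qe\ln M+\bigOh_q(1). \]
As $M\to\infty$, the ratio of these two bounds tends to $e\,(q-1)/q$. Taking $q$ large proves the claim.
\end{proof}

\subsection{Hardness of Approximation}

We use Feige's hardness result for coverage, in the form used for min-sum set cover.

\begin{theorem}[\cite{Fei98,FLT04}]\label{thm:feige}
Fix constants $M,\delta>0$. Given a family of subsets of a universe $U$ and an integer $t$, it is NP-hard to distinguish between the following cases.
\begin{itemize}
\item {\sc Yes:} some $t$ of the sets cover $U$.
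\item {\sc No:} for every $j\le Mt$, any $j$ of the sets cover at most a $1-(1-1/t)^j+\delta$ fraction of $U$.
\end{itemize}
\end{theorem}

Instances with constant $t$ can be solved by enumeration, and $(1-1/t)^j\ge e^{-j/t}-1/t$. So, after adjusting $\delta$, we may write the fraction in the {\sc No} case as $1-e^{-j/t}+\delta$. By duplicating elements, we may also assume $|U|\ge1/\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:tight}(ii)]
Build a search instance from $M$ disjoint copies of the set system. In copy $i$, each element of $U$ is a cell that is hot with probability $1/(i|U|+1)$. Its weight is $\ln(1+\frac1{i|U|})$, so the total weight of copy $i$ lies between $\frac1i-\frac\delta{2i^2}$ and $\frac1i$. Each set in each copy is an item of cost $1/t$, and the sure item costs $M$. All benefits, and the expected cost of any list, can be computed exactly in polynomial time.

Let $H_s=\sum_{i=1}^s1/i$ and $Z=\sum_{s=1}^{M-1}e^{-H_s}$. Since $\frac1{es}\le e^{-H_s}\le\frac1s$, we have $Z\to\infty$ as $M\to\infty$.

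\emph{The {\sc Yes} case.} Cover copies $1,\dots,M$ in order, paying $1$ for each, and then select the sure item. The first $s$ copies contain no hot cell with probability at most $e^{\delta-H_s}$. So
\begin{equation}\label{eq:yes}
\OPT\le e^\delta\,(Z+2).
\end{equation}

\emph{The {\sc No} case.} Fix any solution and an integer $1\le s<M$. Consider the longest prefix of its list that costs at most $s$. This prefix does not contain the sure item. If it spends $x_i$ on copy $i$, then $\sum_ix_i\le s$, and the cells it covers have weight at most $\sum_i(1-e^{-x_i})/i+\delta H_M$. By calculus,
\[
\max_{x\ge0}\Big(\frac{1-e^{-x}}i-\frac xs\Big)=
\begin{cases}\frac1i-\frac1s-\frac1s\ln\frac si&\text{if }i\le s,\\[2pt]0&\text{if }i>s.\end{cases}
\]
Adding over $i$ gives $\sum_i(1-e^{-x_i})/i\le H_s-\ln\gamma_s$, where $\gamma_s=s/(s!)^{1/s}$. If the whole prefix fails, the solution pays more than $s$. This has probability at least $\gamma_s\,e^{-H_s-\delta H_M}$. Adding over $s$,
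\begin{equation}\label{eq:no}
\OPT\ge e^{-\delta H_M}\sum_{s=1}^{M-1}\gamma_s\,e^{-H_s}.
\end{equation}
By Stirling's formula $\gamma_s\to e$. As $Z\to\infty$, the sum in \eqref{eq:no} is $(e-o(1))Z$ for $M\to\infty$. Choosing $M$ large and then $\delta$ small makes the bound in \eqref{eq:no} more than $e-\epsilon$ times the bound in \eqref{eq:yes}.
\end{proof}

\section{$k$-Round Algorithm for \ASC}\label{sec:rounds}

We now prove Theorems~\ref{thm:rounds} and~\ref{thm:gap}. The building block is Algorithm~\ref{alg:round}, which carries out one round at a given price $\lambda$. It chooses its batch without seeing any new outcome. It needs only the values $F_\psi(T)=\E[f(\psi\cup\Phi(T))\mid\psi]$, and it uses $\bigOh(n^2)$ of them.

\begin{algorithm}[h]
\caption{One round, $\mathtt{Round}(\psi,\lambda)$}\label{alg:round}
\begin{algorithmic}[1]
\State $T\gets\emptyset$
\While{some item $v$ has $F_\psi(T\cup\{v\})-F_\psi(T)>c_v/(b\lambda)$}
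\State $T\gets T\cup\{v\}$
\EndWhile
\State Select all items in $T$ and return $\psi'=\psi\cup\Phi(T)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:round}
Algorithm~\ref{alg:round} has the following properties.
\begin{enumerate}
\item[(i)] Its cost is $c(T)\le b\lambda\cdot\E[r(\psi)-r(\psi')\mid\psi]$.
\item[(ii)] Conditioned on $\psi$, the expected number of $\lambda$-attractive items in $\psi'$ is at most $1/b$ times their number in $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding the loop condition over all iterations gives $c(T)\le b\lambda\,(F_\psi(T)-F_\psi(\emptyset))$, which is (i). When the loop ends, every item $v$ satisfies
\[ \E[\Delta(v\mid\psi')\mid\psi]=F_\psi(T\cup\{v\})-F_\psi(T)\le c_v/(b\lambda). \]
By Markov's inequality, $v$ is $\lambda$-attractive in $\psi'$ with probability at most $1/b$. If $v$ is not $\lambda$-attractive in $\psi$, this probability is zero. This proves (ii).
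\end{proof}

Algorithm~\ref{alg:full} raises the price geometrically and runs $\ell$ rounds at each price. Its parameters are
\[ \lambda_i=b^i\cdot\frac{c_{\min}}Q\quad(i\ge0),\qquad\ell=1+\lceil\log_b(n/\epsilon)\rceil,\qquad J=\min\{j\in\mathbb{Z}_{\ge0}:b^{j+1}\ge\Gamma\}. \]

\begin{algorithm}[h]
\caption{Batch algorithm for \ASC}\label{alg:full}
\begin{algorithmic}[1]
\State $\psi\gets\emptyset$
\For{phases $i=1,\dots,J$}
\State Repeat $\ell$ times: $\psi\gets\mathtt{Round}(\psi,\lambda_i)$
\EndFor
\State If $\psi$ is uncovered, select all remaining items in one final round.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
The algorithm always covers $f$. It has at most $J\ell+1$ rounds, and $J\le\log_b\Gamma$. Let $\Psi_i$ be the state after phase $i$, with $\Psi_0=\emptyset$, and let $R_i=\E[r(\Psi_i)]$.

Every benefit is at most $Q$, so the empty state is $\lambda_0$-saturated. Lemma~\ref{lem:key} gives $R_0\le h(\lambda_0)$. Next let $i\ge1$ and condition on $\Psi_{i-1}$. By Lemma~\ref{lem:round}(ii), the state $\Psi_i$ fails to be $\lambda_i$-saturated with probability at most $nb^{-\ell}\le\epsilon/b$. In that event its residual is still at most $r(\Psi_{i-1})$. Together with Lemma~\ref{lem:key}, this gives
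\begin{equation}\label{eq:rec}
R_i\le h(\lambda_i)+\frac\epsilon b\,R_{i-1}.
\end{equation}

Let $d_0=\lambda_0$, let $d_i=\lambda_i-\lambda_{i-1}$ for $i\ge1$, and let $S=\sum_{i=0}^Jd_iR_i$. We have $d_i\le b\,d_{i-1}$ for all $i\ge1$. Since $h$ is non-increasing, \eqref{eq:rec} implies
\begin{equation}\label{eq:S}
S\le\sum_{i=0}^Jd_i\,h(\lambda_i)+\epsilon S\le\int_0^\infty h(\lambda)\,d\lambda+\epsilon S.
\end{equation}

By Lemma~\ref{lem:round}(i), phase $i$ has expected cost at most $b\lambda_i(R_{i-1}-R_i)$. The final round takes place with probability at most $R_J/\eta$. Its expected cost is at most $c(V)R_J/\eta\le\lambda_{J+1}R_J$, by the choice of $J$. So the total expected cost is at most
\[ b\Big(\sum_{i=1}^J\lambda_i(R_{i-1}-R_i)+\lambda_{J+1}R_J\Big)=b\Big(\lambda_1R_0+\sum_{i=1}^J(\lambda_{i+1}-\lambda_i)R_i\Big)=b^2S. \]
The theorem now follows from \eqref{eq:S} and \eqref{eq:int-h}.
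\end{proof}

\paragraph{The upper bound in Theorem~\ref{thm:gap}.}
An $N$-bounded instance has $\Gamma\le N^3$ and $2n\le N^2$. If $k\ge13$, set $t=\lfloor\sqrt{k/13}\rfloor$, $b=N^{1/t}$ and $\epsilon=1/2$. Theorem~\ref{thm:rounds} gives at most $1+3t(2+2t)\le13t^2\le k$ rounds, and a ratio of at most $2N^{2/t}(e+\ln N)$. If $k<13$, selecting all items in one round has ratio at most $c(V)/c_{\min}\le N^2$.

\subsection{Lower Bound on the Number of Rounds}

The lower bound in Theorem~\ref{thm:gap} comes from the next lemma. It applies to all $k$-round solutions, including those that end rounds early.

\begin{lemma}\label{lem:lb}
Let $\beta\ge t\ge4$ be integers. There is a $\beta^{7t}$-bounded instance with $Q=\eta=1$ and $\OPT\le t^2+1$, on which every solution with $k\le t(t-2)/2$ rounds has expected cost at least $\beta/2$.
\end{lemma}

\paragraph{Completing the proof of Theorem~\ref{thm:gap}.}
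Take $t=\lceil\sqrt{2k}\rceil+2$ and $\beta=\lfloor N^{1/(7t)}\rfloor$. If $\beta\ge t$, Lemma~\ref{lem:lb} shows that the gap is at least $N^{1/(7t)}/(4t^2+4)$. If $\beta<t$, this quantity is less than $1$, so the bound holds trivially. \qed

\medskip
The rest of this section proves Lemma~\ref{lem:lb}.

\paragraph{The instance.}
Let $\alpha=\beta^2$, and define $p\in(0,1)$ by $(1-p)^t=1/\alpha$. There are $t$ \emph{classes} of items, numbered $j=0,\dots,t-1$. Class $j$ has one item of cost $\alpha^j$ for each string $x$ of length $t$ over an alphabet of size $\beta^6$. It also has a hidden uniformly random string $z_j$ of the same kind, and $t$ hidden coins, each showing heads with probability $p$. All strings and coins are independent.

The \emph{level} of item $x$ in class $j$ is the first position at which $x$ differs from $z_j$, or $t$ if $x=z_j$. The outcome of an item of level $i$ consists of the first $i$ symbols of $z_j$ and the $i$th coin of class $j$. There is also a sure item of cost $\alpha^t$ with a constant outcome, which we place in class $t$. The utility is $1$ if heads has been observed or the sure item has been selected, and $0$ otherwise. There are $t\beta^{6t}+1\le\beta^{7t}$ items, and the costs lie in $[1,\beta^{2t}]$.

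\paragraph{Adaptive submodularity.}
In a given state, the \emph{depth} of class $j$ is the largest level of a selected item in that class, or $0$ if there is none. If the depth is $d$, then the state reveals the first $d$ symbols of $z_j$, and the other symbols remain uniform. Only coins numbered at most $d$ have been seen in this class.

Consider an uncovered state and an item $x$ of class $j<t$. If $d<t$ and $x$ agrees with the first $d$ symbols of $z_j$, then its level exceeds $d$. Its coin is then unseen, and its benefit is $p$. Otherwise the state determines the level of $x$. Its benefit is then $p$ if the corresponding coin is unseen, and $0$ if that coin has been seen. So the benefit is always $p$ or $0$, and once it is $0$ it stays $0$. The sure item has benefit $1$ in all uncovered states, and all benefits vanish in covered states. Thus the instance is adaptive submodular.

\paragraph{Upper bounding $\OPT$.}
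A fully adaptive policy can see all $t$ coins of a class with $t$ selections. While the depth is less than $t$, it selects any item that agrees with the known prefix, which reveals a new coin. Once the depth is $t$, it knows $z_j$, and selects one item for each missing level. Process the classes in order, ending with the sure item, and stop when $f$ is covered. Class $j$ is reached with probability $\alpha^{-j}$. So $\OPT\le t^2+1$.

\paragraph{Lower bounding the cost of $k$ rounds.}
Fix a $k$-round solution. For given strings $z=(z_0,\dots,z_{t-1})$, its \emph{tails run} is its execution when all coins show tails. This run must select the sure item. Suppose that a selection in the tails run is made after $K$ distinct coins have been seen. Conditioned on $z$, the actual execution makes this selection with probability at least $(1-p)^K=\alpha^{-K/t}$. Define the \emph{charge} of the selection to be its cost times $\alpha^{-K/t}$, and let $W(z)$ be the total charge of the tails run. The expected cost of the solution is at least $\E[W(z)]$.

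Consider a round of the tails run, and a class $j<t$ that has depth $d<t$ when the round starts. Call the round \emph{lucky for class $j$} if one of the first $\beta^3$ class-$j$ items in its list agrees with the first $d+1$ symbols of $z_j$. Given the earlier rounds, the list is fixed and symbol $d+1$ is uniform. So this event has probability at most $\beta^3/\beta^6$. There are at most $kt\le t^3/2\le\beta^3/2$ pairs of a round and a class. Hence, with probability at least $1/2$, no round is lucky for any class.

It remains to show that $W(z)>\beta$ when no round is lucky. Suppose instead that $W(z)\le\beta=\sqrt\alpha$. For $0\le j\le t$, let $\tau_j$ be the first step of the tails run that selects an item of class $j$ or higher. Fix $j<t$. We make two observations.
\begin{itemize}
\item \emph{At least $t/2$ coins of class $j$ are seen before step $\tau_{j+1}$.} Suppose that $K$ coins in total are seen before this step. Its charge is at least $\alpha^{j+1-K/t}$ and at most $\sqrt\alpha$, so $K\ge(j+\frac12)t$. At most $jt$ of these coins belong to classes below $j$, and none belongs to a class above $j$.
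\item \emph{At most $\beta^3$ items of class $j$ are selected before step $\tau_{j+1}$.} Each such selection is made after at most $(j+1)t$ coins have been seen. So its charge is at least $1/\alpha$, and there are at most $\alpha W(z)\le\beta^3$ of them.
\end{itemize}
By the first observation, the depth of class $j$ rises from $0$ to at least $t/2$ during the steps in $[\tau_j,\tau_{j+1})$. By the second, every class-$j$ item selected in these steps is among the first $\beta^3$ class-$j$ items in the list of its round. No round is lucky, so within this interval each round raises the depth by at most one. Therefore the interval meets at least $t/2$ rounds.

The $t$ intervals $[\tau_j,\tau_{j+1})$ are disjoint and consecutive. Each one after the first shares at most one round with the earlier intervals. So the number of rounds is at least $t(t/2-1)+1>k$, a contradiction. We conclude that $\E[W(z)]\ge\beta/2$, which proves Lemma~\ref{lem:lb}. \qed

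\section{Conclusion}

The greedy policy for adaptive submodular cover has approximation ratio at most $e+\ln(Q/\eta)$, and neither constant can be improved. The same analysis gives a $k$-round algorithm whose exponent $1/\sqrt k$ is optimal up to a constant factor.

Two finer questions remain. For a fixed value $Q/\eta>1$, is the worst-case ratio of the greedy policy strictly below $e+\ln(Q/\eta)$, and if so, what is the additive term? And what is the exact constant in the exponent of the $k$-round adaptivity gap?

\end{document}
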